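\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\begin{document}

\begin{center}
{\bf\large Fully Localized BPS States of Tilted Branes\\[2mm]
in Type IIA String Theory and M-Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Type IIA supergravity has asymptotically flat BPS solutions describing any number of four-branes at arbitrary $SU(2)$ angles, with no smearing in any direction. The charges and positions are arbitrary, the branes may intersect, and each of them may follow an arbitrary algebraic curve in $\C^2$. The same holds for five-branes of M-theory. The solutions preserve at least $1/4$ of the supersymmetry, are smooth away from the branes, carry exactly the prescribed $\delta$-function sources, and are unique in a natural class. They are obtained from a priori estimates for the Fayyazuddin--Smith equation, without an expansion in any parameter, and are not given in closed form. At distance $R$ from the branes they differ from the linear superposition by $O(R^{-6})$. For flat branes the non-linear term obeys an exact sum rule which does not depend on the size of the angles.
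\end{abstract}

\section{Introduction and procedure}

Branes related by $SU(2)$ rotations preserve a common supersymmetry \cite{BDL}, and many supergravity solutions for tilted branes are known. Behrndt and Cveti\v c \cite{BC} tilted two four-branes by a boost and a chain of dualities, which also binds other branes to the pair. Solutions with any number of branes at $SU(2)$ angles and no other charges were found in \cite{BMM}, and further classes of angles in \cite{GGPT,BLL}. In all of these the branes are {\em smeared} over some of their transverse directions. In particular, the fields in \cite{BC,BMM} do not depend on the four coordinates in which the tilting takes place.

Without smearing the problem is non-linear. Fayyazuddin and Smith \cite{FS} reduced it to one equation of Monge--Amp\`ere type. Gomberoff, Kastor, Marolf and Traschen \cite{GKMT} expanded this equation in the charges. They found that the second order is finite for four-branes and M5-branes and divergent for lower branes, in agreement with a world-volume argument of Marolf and Peet \cite{MP}. They left existence open, even for smooth sources. Lunin \cite{Lunin} later gave evidence for existence and uniqueness from a multipole expansion. On the other hand, localized orthogonal intersections with a diagonal metric have been excluded \cite{BFSW}. We are not aware of an earlier proof that an asymptotically flat solution exists, even for two orthogonal four-branes.\footnote{Exact solutions of this and related equations are known in near-horizon and scaling limits; see \cite{near} and references therein. Related equations describe Calabi--Yau metrics with torus symmetry, for which there are existence theorems \cite{Li}.}

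In this paper we prove existence and uniqueness for any number of {\em fully localized} four-branes, at any $SU(2)$ angles and with any positive charges. The precise statement is at the beginning of Section 2. The procedure has three steps:
\begin{itemize}
\item Show that a bound on the K\"ahler potential implies bounds on all its derivatives, provided the K\"ahler metric is at least as large as the flat one (Section 2).
\item Solve the equation for branes of thickness $\eps$, with a mass term as infrared regulator (Section 3).
\item Bound the integral of the non-linear term by an intersection number, and use this bound to send $\eps$ to zero (Section 4).
\end{itemize}

The equation is neither concave nor uniformly elliptic, so the general regularity theorems do not apply, and the first step is done by hand. We use without proof the linear elliptic theory of \cite{GT,Krylov} and basic facts about subharmonic and plurisubharmonic (psh) functions \cite{Klimek}. Other borrowed techniques are credited where they appear.

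\section{Field equations and estimates}

Let $z\in\C^2$ denote the relative transverse directions, $y\in\R^3$ the overall transverse ones, and $x=(z,y)\in\R^7$. We set $\partial_m=2\,\partial/\partial z^m$ and write $Du$ for the Hermitian matrix $(\partial_m\partial_{\bar n}u)$. Thus $\tr Du=\Delta_zu$, and $u$ is psh in $z$ when $Du\ge0$. The flat Laplacian of $\R^7$ is $\Delta=\Delta_z+\Delta_y$.

We start from the following result \cite{FS,GKMT,Lunin}. Let $g$ be a K\"ahler metric in $z$ which depends on $y$, with K\"ahler form $\omega=\frac i2g_{m\bar n}dz^m\wedge d\bar z^n$, and put $H=\det g$. Then
\begin{equation}\label{metric}
\begin{aligned}
ds_{11}^2&=H^{-1/3}\left[ds^2(\R^{1,3})+g_{m\bar n}dz^md\bar z^n\right]+H^{2/3}d\vec y^{\,2},\\
F_4&=\tfrac12\epsilon_{ijk}\,\partial_k\omega\wedge dy^i\wedge dy^j+d^cH\wedge d^3y
\end{aligned}
\end{equation}
solves eleven-dimensional supergravity and preserves at least eight supercharges wherever $\Delta_yg+DH=0$.\footnote{Here $d^c=i(\bar\partial-\partial)$ in terms of the usual Dolbeault operators. Our $g$ and $F_4$ are twice those of \cite{FS}. That paper takes the fields to be rotationally symmetric in $y$; for general dependence on $y$ see \cite{GKMT,Lunin}.} Reduction along a spatial direction of $\R^{1,3}$ gives the Type IIA solution
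\begin{equation}\label{IIA}
ds_{10}^2=H^{-1/2}\left[ds^2(\R^{1,2})+g_{m\bar n}dz^md\bar z^n\right]+H^{1/2}d\vec y^{\,2},\qquad e^{-2\Phi}=H^{1/2},
\end{equation}
whose only flux is $F_4$. The choice $g={\rm diag}(H_1(y),H_2(y))$ is the smeared configuration from which \cite{BC} starts.

Take finitely many non-constant polynomials $f_a(z)$ of degrees $n_a$, points $y_a\in\R^3$ (not necessarily distinct) and charges $Q_a>0$. The $a$-th brane lies at $f_a=0$, $y=y_a$. With these sources the equation is
\begin{equation}\label{source}
\Delta_yg+DH=-4\pi\sum_aQ_a\,\delta^3(y-y_a)\,D\log|f_a| .
\end{equation}
A stack of $N_a$ five-branes has $Q_a=\pi l_p^3N_a$. We denote the union of the branes by $\Sigma\subset\R^7$ and the Euclidean distance from $\Sigma$ by $R$, and we put
\[
r_a=|y-y_a|,\qquad r=\min_ar_a,\qquad Q=\sum_an_aQ_a .
\]
Let $G=3/(16\pi^3|x|^5)$ be the Green function of $-\Delta$. The linearization of (\ref{source}) is solved by
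\begin{equation}\label{lin}
g_0=1+D\phi_0,\qquad \phi_0=G*\Big(4\pi\sum_aQ_a\,\delta^3(y-y_a)\log|f_a|\Big).
\end{equation}
For $2\times2$ matrices $\det(1+h)=1+\tr h+\det h$. We therefore look for $g=g_0+D\psi$ with $-\Delta\psi=\det(g-1)$.

\medskip\noindent
{\bf Theorem.} {\em For all $f_a$, $y_a$, $Q_a$ as above there is exactly one smooth function $\psi$ on $\R^7\setminus\Sigma$ such that
\begin{enumerate}
\item[(a)] $\psi\ge0$ and $g=g_0+D\psi\ge1$;
\item[(b)] $\psi$ and $\det(g-1)$ are locally integrable on $\R^7$, and $-\Delta\psi=\det(g-1)$ as distributions;
\item[(c)] $\psi\to0$ as $|x|\to\infty$, uniformly in the region $R\ge R_0$, for each $R_0>0$.
\end{enumerate}
For this $\psi$, both $g$ and $H$ are locally integrable and satisfy (\ref{source}) on all of $\R^7$. Property (c) also holds for all derivatives of $\psi$. For $R^3\ge Q$,
\begin{equation}\label{far}
|\nabla^k(g_0-1)|\le\frac{C_kQ}{R^{3+k}},\qquad|\nabla^k(g-g_0)|\le\frac{C_kQ^2}{R^{6+k}},
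\end{equation}
where $C_k$ depends only on $k$ and $\sum_an_a$.}
\medskip

The rest of this section concerns smooth solutions of the regularized equation
\begin{equation}\label{E}
\Delta_y\phi+H-1=\eps\phi-S,\qquad g=1+h,\quad h=D\phi,
\end{equation}
where $0\le\eps\le1$ and $S$ is smooth with $DS\ge0$. Equivalently, $\Delta\phi+\det h=\eps\phi-S$. Applying $D$ gives
\begin{equation}\label{J}
\Delta_yg+DH=-J,\qquad J=DS+\eps(1-g).
\end{equation}
For $g>0$ we put $A=g^{-1}$ and define, for real functions $u,v$,
\[
\cL u=H^{-1}\Delta_yu+\tr(A\,Du),\qquad
\langle du,dv\rangle=H^{-1}\nabla_yu\cdot\nabla_yv+\re\,(\partial u)^\dagger A\,\partial v .
\]
Here $\partial u$ is the column $(\partial_mu)$. The operator $L=H\cL$ is the linearization of the left side of (\ref{E}).

\step{A Bochner inequality}
We show that if $g\ge1$, then for any real $u$ the function $W(u)=\langle du,du\rangle$ satisfies\footnote{For $J=0$ and $Lu=0$, the inequality $\cL W\ge0$ is an instance of the Bakry--\'Emery bound with negative effective dimension for warped compactifications \cite{DT}. We need the terms with sources, so we derive it directly.}
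\begin{equation}\label{boch}
\cL W\ \ge\ 2H^{-1}\langle du,d(Lu)\rangle-2(\cL u)^2-2\eps W .
\end{equation}

At a given point, change $z$ linearly so that $g=1$ there, and multiply $y$ by the square root of the original value of $H$ at the point. This divides $H$ and $J$ by that value. It preserves $\cL$, the product $\langle\,,\rangle$ and the form of the first equation in (\ref{J}).

Let $i,j$ label the $y$ directions and $l,m,n$ the complex ones. Put
\[
B_i=\partial_ig,\qquad b_i=\tr B_i=\partial_iH,\qquad T_l=\partial_lg,\qquad\tau_l=\tr T_l=\partial_lH .
\]
The K\"ahler condition says that $(T_l)_{m\bar n}$ is symmetric in $l,m$. Differentiating $\det g$ twice therefore gives $DH=\Delta_zg+\tau\tau^\dagger-\sum T_lT_l^\dagger$. With (\ref{J}) we obtain, at the point,
\begin{equation}\label{LA}
\begin{aligned}
\cL g&=-J-\tau\tau^\dagger+\textstyle\sum T_lT_l^\dagger,\\
\cL A&=J+\tau\tau^\dagger+2\textstyle\sum B_i^2+\sum T_l^\dagger T_l,\\
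\cL H^{-1}&=\tr J+|B|^2+|b|^2+2|\tau|^2 ,
\end{aligned}
\end{equation}
with Hilbert--Schmidt norms for matrices. These identities use only $g>0$. In the original coordinates the second one implies
\begin{equation}\label{inv}
LA\ge AJA .
\end{equation}

Now write
\[
p=\nabla_yu,\quad q=\partial u,\quad N=(\partial_i\partial_ju),\quad s=\tr N,\quad U=Du,\quad w=\cL u,
\]
so that $w=s+\tr U$ at the point. Also let $\beta=p\cdot b$ and $B_p=\sum p_iB_i$. Differentiating $w=\cL u$ gives
\[
\cL p_i=\partial_iw+b_is+\tr(B_iU),\qquad\cL q_m=\partial_mw+\tau_ms+\tr(T_mU).
\]
The product rule and (\ref{LA}) then give, for the two parts of $W$,
\begin{align*}
\cL(H^{-1}|p|^2)={}&|p|^2(\tr J+|B|^2+|b|^2)+2\textstyle\sum|\partial_iq-p_i\tau|^2+2|N|^2-4p^TNb\\
&+2p\cdot\nabla_yw+2\beta s+2\tr(B_pU),\\
\cL(q^\dagger Aq)={}&q^\dagger Jq+|\tau^\dagger q|^2+2\textstyle\sum|\partial_iq-B_iq|^2+\sum|\partial_lq-T_lq|^2+|U|^2\\
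&+2\re q^\dagger\partial w+2s\re\tau^\dagger q .
\end{align*}
In the second formula the terms $\bar q_m\tr(T_mU)$ have cancelled by the K\"ahler condition.

Put $\sigma=s-\beta$, $\vartheta=s+\re\tau^\dagger q$ and $P=\frac12(pb^T+bp^T)$. The matrix $U+B_p$ is $2\times2$ with trace $w-\sigma$, and $N-P$ is $3\times3$ with trace $\sigma$. Hence
\begin{align*}
|p|^2|B|^2+2\tr(B_pU)+|U|^2&\ge|U+B_p|^2\ge\tfrac12(w-\sigma)^2,\\
|p|^2|b|^2+2|N|^2-4p^TNb&=2|N-P|^2-\beta^2\ge\tfrac23\sigma^2-\beta^2,\\
|\tau^\dagger q|^2+2s\re\tau^\dagger q&\ge\vartheta^2-s^2 .
\end{align*}
In the original coordinates $J\ge-\eps g$ and $H\ge1$, so the terms containing $J$ are at least $-2\eps W$. Adding everything,
\[
\cL W\ge2\langle du,dw\rangle+\vartheta^2-\tfrac13\sigma^2+\tfrac12(w-\sigma)^2-2\eps W .
\]
Since $w=H^{-1}Lu$, we have $\langle du,dw\rangle=H^{-1}\langle du,d(Lu)\rangle-w(\vartheta-\sigma)$. The identity
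\[
\vartheta^2-\tfrac13\sigma^2+\tfrac12(w-\sigma)^2-2w(\vartheta-\sigma)=(\vartheta-w)^2+\tfrac16(\sigma+3w)^2-2w^2
\]
now proves (\ref{boch}). Only (\ref{J}) and the K\"ahler condition were used.

\step{From first derivatives to all derivatives}
{\bf Estimate I.} {\em Let $\phi$ solve (\ref{E}) on a ball, with $h\ge0$ and $|\phi|\le M$. Suppose that either $|\nabla_y\phi|\le M$ or $|\nabla_z\phi|\le M$. Then on any smaller concentric ball each derivative of $\phi$ is bounded in terms of $M$, the radii, and bounds for $S$ and its derivatives.}
\medskip

We shrink the ball finitely many times in the proof. Let $u=\partial_e\phi$ be a coordinate derivative with $|u|\le M$. Then $Lu=\eps u-\partial_eS$, so (\ref{boch}) gives $\cL W\ge-C(1+W)$ for $W=W(u)$.

We first bound $W$ by a Bernstein argument, as in \cite{CY}. For a cutoff function $\eta$, both $\cL\eta$ and $W(\eta)$ are bounded, because $g\ge1$. Consider a maximum of $\eta^2We^{cu^2}$ with $c=1/(8M^2)$, and suppose that $W\ge1$ there. At this point $d\log W=-2\,d\log\eta-2cu\,du$. Therefore
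\[
0\ge\cL\left(\log W+2\log\eta+cu^2\right)\ge(2c-8c^2u^2)W-C\eta^{-2}\ge cW-C\eta^{-2}.
\]
So $\eta^2W$ is bounded at the maximum, and hence everywhere.

If $\nabla_y\phi$ is bounded, we use
\[
\sum_iW(\partial_i\phi)\ge\frac{(\Delta_y\phi)^2}{3H}=\frac{(H-1-\eps\phi+S)^2}{3H}.
\]
This bounds $H$, and $1\le g\le H$. If $\nabla_z\phi$ is bounded, the sum of $W(\partial_e\phi)$ over the four real $z$ directions is at least $\frac12\tr(hAh)$, which again bounds $g$. In both cases $\Delta\phi$ is now bounded, and with it the full gradient of $\phi$. Repeating the Bernstein argument in all seven directions bounds the full Hessian $\nabla^2\phi$.

For the third derivatives we need a Liouville theorem:\footnote{The use of subsolutions and the weak Harnack inequality for non-concave equations follows \cite{CaY}.} a smooth solution of $\Delta_y\phi+H={\rm const}$ on $\R^7$, with $h\ge0$ and bounded Hessian, is quadratic. To see this, let $u$ be a linear combination of the coordinates $x^\alpha$ and the derivatives $\partial_\alpha\phi$. Then $Lu=0$ and $J=0$. So $W(u)$ is a bounded subsolution of the uniformly elliptic operator $L$. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives, for some $p_0>0$,
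\[
\Big(\frac1{|B_\rho|}\int_{B_\rho}(\sup W-W)^{p_0}\Big)^{1/p_0}\le C\inf_{B_\rho}(\sup W-W)\longrightarrow0\qquad(\rho\to\infty).
\]
Thus $W(u)$ tends to its supremum in normalized measure on large balls. By polarization, $\langle dx^\alpha,dx^\gamma\rangle$ and $\langle d\partial_\alpha\phi,dx^\gamma\rangle$ tend to constants in the same sense. Hence $\nabla^2\phi$ tends to a constant matrix $K$. For $u=\partial_\alpha\phi-K_{\alpha\gamma}x^\gamma$ the limit of $W(u)$ is zero. So $\sup W(u)=0$, and $\nabla^2\phi=K$ everywhere.

Suppose now that the maximum of ${\rm dist}(x,\partial B)\,|\nabla^3\phi_j(x)|$ over a ball $B$ tends to infinity along a sequence of solutions obeying the bounds found so far. Let $x_j$ be the maximum points and $\lambda_j=|\nabla^3\phi_j(x_j)|$. Consider $\lambda_j^2\phi_j(x_j+x/\lambda_j)$ minus its affine part at $x=0$. On balls exhausting $\R^7$ these functions have bounded Hessian and third derivative of norm at most $2$, with norm $1$ at the origin. Schauder estimates for the differentiated equation bound them locally in $C^{3,\alpha}$. A subsequence converges locally in $C^3$ to a non-quadratic solution of $\Delta_y\phi+H={\rm const}$, which is smooth by Schauder theory. This contradicts the Liouville theorem. So $\nabla^3\phi$ is bounded, and Schauder estimates give the higher derivatives. This proves Estimate I.

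\step{From the potential to its first derivatives}
{\bf Estimate II.} {\em If $S=0$, Estimate I holds without any assumption on the gradient.}
\medskip

We first obtain a modulus of continuity. The Chern--Levine--Nirenberg inequalities \cite{Klimek} state that a smooth psh function $v$ on a ball in $\C^2$ satisfies, on a smaller ball,
\begin{equation}\label{CLN}
\int\tr Dv\;d^4z\le C\sup|v|,\qquad\int\det Dv\;d^4z\le C\sup|v|^2 .
\end{equation}
Let $\chi_\rho(z)=\rho^{-4}\chi(z/\rho)$, where $\chi$ is a smooth radial probability density supported in the unit ball. Let $\bar\phi_\rho$ be the convolution of $\phi$ with $\chi_\rho$ in $z$. Because $\phi$ is psh, $\bar\phi_\rho\ge\phi$, and $\bar\phi_\rho$ is increasing and convex in $\log\rho$. By (\ref{E}) and (\ref{CLN}), $|\Delta_y\bar\phi_\rho|\le C\rho^{-4}$. Since $|\bar\phi_\rho|\le M$, it follows that $|\nabla\bar\phi_\rho|\le C\rho^{-4}$ in all seven directions.

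Fix an interior point $x_0$ and a small $\delta$, and take $\rho=\delta^{1/8}$. All balls in this paragraph are centred at $x_0$. The constant $\phi_+=\bar\phi_\rho(x_0)+C\delta^{1/2}$ is an upper bound for $\phi$ on $B_{4\delta}$. Also $\Delta(\phi_+-\phi)=\det h-\eps\phi\ge-M$. The mean value inequality and Fubini's theorem give
\[
\osc_{B_\delta}\phi\le C\delta^{-7}\int_{B_{2\delta}}(\phi_+-\phi)+C\delta^2\le C\sup_{B_{3\delta}}(\phi_+-\bar\phi_\delta)+C\delta^2 .
\]
Convexity in $\log\rho$ gives $\bar\phi_\rho-\bar\phi_\delta\le14(\bar\phi_{\sqrt\rho}-\bar\phi_\rho)$ at each point. Together with the gradient bound this yields
\[
\osc_{B_\delta}\phi\le C\left[\bar\phi_{\sqrt\rho}(x_0)-\bar\phi_\rho(x_0)\right]+C\delta^{1/2}.
\]
We sum this over $\delta_k=\delta_0^{2^k}$, $k=1,\dots,n$. The brackets telescope, so the oscillation on $B_{\delta_n}$ is at most $C/n$. This modulus of continuity depends only on $M$ and the radii.

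Next we bound $\nabla_y\phi$ by doubling the variable $y$, following Ishii and Lions \cite{IL}. Put $x_0=0$, and fix $\rho\le1$ so that the modulus of continuity holds on $B_{3\rho}$. For a large constant $\Lambda$ define
\[
\delta=|y-y'|,\qquad s=\sqrt{\Lambda\delta},\qquad t=\kappa|z|^2,\qquad\kappa=\tfrac1{192},\qquad\Theta=(t+s)^2-s^3,
\]
and consider
\[
Z=\phi(z,y)-\phi(z,y')-\Theta-M_1|y|^2,\qquad M_1=2M/\rho^2,
\]
on the set $|z|\le\rho$, $|y|\le\rho$, $s\le\frac14$. On this set $\Theta\ge t^2+\frac34s^2$. Clearly $Z\le0$ when $s=0$ or $|y|=\rho$. For large $\Lambda$, the modulus of continuity gives $Z\le0$ also when $|z|=\rho$ or $s=\frac14$.

Suppose that $Z$ has a positive maximum. It is then interior and has $s>0$. We use primes for values at $(z,y')$, and note that
\[
\delta\,\Theta_\delta\le s(t+s),\qquad\delta^2\Theta_{\delta\delta}=-\tfrac12ts-\tfrac34s^3,\qquad D\Theta\le\mu:=16\kappa(t+s)\le1 .
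\]
We use three second variations of $Z$.
\begin{itemize}
\item Varying $z$ gives $g\le g'+\mu\le(1+\mu)g'$. Hence $H-H'\le3\mu H'$.
\item Varying $y'$ gives $-\Delta_y\phi'\le\Theta_{\delta\delta}+2\Theta_\delta/\delta$. By (\ref{E}), $H'\le1+M+2s(t+s)/\delta^2$.
\item Move $y$ and $y'$ oppositely along $y-y'$, and together in the two perpendicular directions. The sum gives $\Delta_y\phi-\Delta_y\phi'\le4\Theta_{\delta\delta}+6M_1$. Since $\phi>\phi'$, (\ref{E}) gives $H-H'\ge(2ts+3s^3)/\delta^2-6M_1$.
\end{itemize}
Our choice of $\kappa$ ensures $6\mu s(t+s)\le s(t+s^2)$. Combining the three inequalities,
\[
(ts+2s^3)/\delta^2\le6M_1+3(1+M).
\]
But $s^3/\delta^2=\Lambda^2/s\ge4\Lambda^2$, a contradiction for large $\Lambda$. Thus $Z\le0$. Setting $z=y=0$ gives $|\nabla_y\phi(x_0)|\le\Lambda$, and Estimate I completes the proof.

\section{Branes of finite thickness}

We first solve the problem for smooth sources. We need a standard property of polynomials $f\ne0$ of degree at most $n$. If $c$ is the maximum of $\log|f|$ on a ball $B_\rho\subset\C^2$ with any centre, then on the concentric balls
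\begin{equation}\label{poly}
\frac1{|B_{\lambda\rho}|}\int_{B_{\lambda\rho}}\big|\log|f|-c\big|\;d^4z\le C_n(1+\log\lambda),\qquad\lambda\ge1 .
\end{equation}
Indeed, by translation and scaling the case $\lambda=1$ reduces to polynomials with $\max_{B_1}|f|=1$, whose logarithms form a compact set in $L^1_{\rm loc}(\C^2)$. Enlarging the ball by a factor $\lambda$ raises the maximum by at most $n\log\lambda$.

Fix $0<\eps\le1$. Let $\hat\chi_\eps(y)$ be a smooth radial probability density supported in $|y|\le\eps$, and set
\[
u_a=\chi_\eps*\log|f_a|,\qquad S=4\pi\sum_aQ_a\,\hat\chi_\eps(y-y_a)\,u_a(z).
\]
The $u_a$ are psh and $u_a\le n_a\log(1+|z|)+C$. By (\ref{poly}), all their derivatives of positive order are bounded.

Let $\gamma_a(y)$ be the decaying solution of $(\eps-\Delta_y)\gamma_a=4\pi Q_a\hat\chi_\eps(y-y_a)$. Then $0\le\gamma_a\le Q_a/r_a$. Let $G_\eps$ be the Green function of $\eps-\Delta$, so that $0\le G_\eps\le G$. The linear solution is
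\begin{equation}\label{lineps}
\phi_0^\eps=G_\eps*S=\sum_a\gamma_au_a+G_\eps*\sum_a\gamma_a\Delta_zu_a .
\end{equation}
The last term is bounded together with all its derivatives, and so is $D\phi_0^\eps=G_\eps*DS\ge0$.

We claim that {\em (\ref{E}) has a solution $\phi^\eps=\phi_0^\eps+\psi^\eps$ on $\R^7$ with $g\ge1$, where $\psi^\eps\ge0$ is bounded together with all its derivatives.} To prove this, replace $S$ by $tS$ with $0\le t\le1$, and write $\phi=t\phi_0^\eps+\psi$. The equation becomes
\begin{equation}\label{cont}
(\eps-\Delta)\psi=\det(tD\phi_0^\eps+D\psi).
\end{equation}
Let $I$ be the set of $t$ for which (\ref{cont}) has a solution with $g\ge1$ and finite $C^{2,\alpha}(\R^7)$ norm. Clearly $0\in I$. We show that $I$ is open and closed.

We use the maximum principle in the following form. If $v\in C^2(\R^7)$ is bounded, there is a sequence of points along which $v\to\sup v$ and $\nabla^2v\le o(1)$. Such points are found by maximizing $v-\eta\sqrt{1+|x|^2}$ and letting the constant $\eta$ tend to zero.

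\step{Openness}
The linearized operator $L-\eps$ is uniformly elliptic with bounded H\"older coefficients. As $\eps>0$, it is an isomorphism from $C^{2,\alpha}(\R^7)$ to $C^{0,\alpha}(\R^7)$ \cite[Section 4.3]{Krylov}. For nearby $t$ the implicit function theorem gives solutions with $g\ge\frac12$. By Schauder estimates all derivatives of $\psi$ are bounded.

For a constant unit vector $\xi$ let $v=\xi^\dagger A\xi$. From (\ref{J}) and (\ref{inv}),
\[
Lv\ge\eps\,\xi^\dagger(A^2-A)\xi\ge\eps(v^2-v).
\]
The maximum principle gives $v\le1$. Thus $g\ge1$ for the nearby solutions too.

\step{Closedness}
Let $t\in I$. By (\ref{cont}), $\psi=G_\eps*\det h\ge0$. Along a maximizing sequence for $\psi$ we have $0\le h\le D\phi_0^\eps+o(1)$ and $\Delta\psi\le o(1)$. Hence $\eps\sup\psi\le\sup\det D\phi_0^\eps$.

For a $z$ direction $e$, the bounded function $\partial_e\phi$ satisfies $(L-\eps)\partial_e\phi=-t\,\partial_eS$. Hence $\eps|\partial_e\phi|\le\sup|\partial_eS|$.

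On the unit ball about any point $(z_0,y_0)$, subtract $t\sum_a\gamma_a(y)u_a(z_0)$ from $\phi$. The result solves (\ref{E}) with $u_a(z)-u_a(z_0)$ in place of $u_a(z)$ in the source. It satisfies the assumptions of Estimate I with constants independent of $t$, $z_0$ and $y_0$. So all derivatives of $\psi$ are bounded on $\R^7$, uniformly in $t\in I$. By the Arzel\`a--Ascoli theorem $I$ is closed. Thus $1\in I$, which proves the claim.

\section{The localized state}

The bounds of Section 3 degenerate as $\eps\to0$. We now replace them by uniform ones. In this section $C$ depends only on $\sum_an_a$ and on the number of derivatives taken.

\step{The integral of the non-linear term}
We use a comparison principle from pluripotential theory \cite{Klimek}. Let $v,v'$ be smooth psh functions on $\C^2$ with $v\le v'+{\rm const}$ and $v'\to\infty$ at infinity. Then
\begin{equation}\label{comp}
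\int_{\C^2}\det Dv\;d^4z\le\int_{\C^2}\det Dv'\;d^4z .
\end{equation}
For the proof, take $\lambda>1$ and a large constant $c$. A smoothed maximum of $v$ and $\lambda v'-c$ is psh, equals $v$ on a given ball, and equals $\lambda v'-c$ outside a compact set. Stokes' theorem and the limit $\lambda\to1$ give (\ref{comp}).

By (\ref{lineps}) we may apply this to $v=\phi^\eps(\cdot,y)$ and $v'=\frac12\Gamma\log(1+|z|^2)$, where $\Gamma=\sum_an_aQ_a/r_a$. The result is a form of B\'ezout's bound:
\begin{equation}\label{mass}
\int_{\C^2}\det h\;d^4z\le2\pi^2\Gamma^2\le2\pi^2Q\sum_a\frac{n_aQ_a}{r_a^2}.
\end{equation}
The right side does not depend on $\eps$ and is {\em locally integrable in three dimensions}. Also, the spherical mean of $\phi^\eps(\cdot,y)$ is convex in $\log|z|$, so its slope is at most $\Gamma$. This gives
\begin{equation}\label{trace}
\int_{|z|<\rho}\tr h\;d^4z\le2\pi^2\rho^2\,\Gamma .
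\end{equation}

For $T>0$, split $G*\det h=\psi_<+\psi_>$ according to whether the source point $(z',y')$ has $|y-y'|<T$ or not. We have $\int G\,d^4z=1/(4\pi|y|)$ and $G\le C|y|^{-5}$. Integrating (\ref{mass}) against these two kernels gives
\begin{equation}\label{split}
\int_{\C^2}\psi_<\;d^4z\le CQ^2\log\Big(2+\frac Tr\Big),\qquad\psi_>\le\frac{CQ^2}{T^4}.
\end{equation}
These bounds control $\psi^\eps$, since $0\le\psi^\eps\le G*\det h$.

\step{Bounds away from the branes}
Fix a point $x_0=(z_0,y_0)$ at distance $R>0$ from $\Sigma$. Rescale $x\to x/R$ and $\phi\to\phi/R^2$. This leaves $g$ unchanged, makes the distance $1$, and replaces $Q$ by $q=Q/R^3$. The thickness becomes $\eps/R$ and the mass parameter $\eps R^2$. We take $\eps$ so small that both are below $\frac1{16}$, and keep the old symbols for the rescaled quantities.

The potential is large near $y=y_a$ even away from the branes, but its large part is pluriharmonic in $z$ and can be removed. Let $c_a$ be the maximum of $\log|f_a|$ on $|z-z_0|\le1$. If $|y_a-y_0|\ge\frac12$, put $P_a=c_a$. Otherwise $f_a$ has no zeros in $|z-z_0|\le\frac34$, and we put $P_a=\log|f_a|$. On the ball $|x-x_0|<\frac14$ define
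\[
\tilde\phi_0=\phi_0^\eps-\sum_a\gamma_aP_a,\qquad\tilde\phi=\tilde\phi_0+\psi^\eps .
\]
On this ball $\hat\chi_\eps(y-y_a)=0$ in the first case, and $u_a=P_a$ in the second. Therefore $D\tilde\phi=h$, $(\eps-\Delta)\tilde\phi_0=0$, and $\tilde\phi$ solves (\ref{E}) with $S=0$.

We can write
\[
\tilde\phi_0=\sum_a\int k_a(z',y)\left[\log|f_a(z-z')|-P_a(z)\right]d^4z',
\]
where $k_a=4\pi Q_a\,G_\eps*[\chi_\eps\,\hat\chi_\eps(\cdot-y_a)]$ has $z'$-integral $\gamma_a$. The kernel $k_a$ is radial in $z'$, and $0\le k_a\le CQ_a(1+|z'|)^{-5}$ whenever $|z'|+r_a\ge\frac14$. In the first case this covers all $z'$. In the second case the region $|z'|<\frac12$ contributes nothing, by the mean value property, and $|P_a-c_a|\le C$ by the same property and (\ref{poly}). Summing (\ref{poly}) over dyadic shells gives, in both cases,
\begin{equation}\label{phi0}
|\tilde\phi_0|\le Cq .
\end{equation}

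Hence $\tilde\phi\ge-Cq$. For an upper bound we use that $\tilde\phi$ lies below its averages over balls in $z$. By (\ref{split}) with $T=1$, on a smaller ball,
\[
|\tilde\phi|\le C(q+q^2\ell),\qquad\ell=\log(2+1/r).
\]
To remove the logarithm, let $v$ be the convolution of $\tilde\phi$ with $\chi_\rho$ for a fixed small $\rho$. Then $|v|\le C(q+q^2\ell)$, and (\ref{E}) and (\ref{CLN}) give $-\Delta_yv\le C(q+q^4)\ell^2$. Every power of $\ell$ is locally integrable in $y$. The local maximum principle for $\Delta_y$ \cite[Theorem 9.20]{GT} therefore bounds $v$ from above by $C(q+q^4)$. Since $\tilde\phi\le v$,
\begin{equation}\label{sup}
|\tilde\phi|\le C(q+q^4)
\end{equation}
on a ball of fixed radius about $x_0$.

Estimate II now bounds all derivatives of $\tilde\phi$ near $x_0$. Linear estimates and (\ref{phi0}) bound those of $\tilde\phi_0$ by $Cq$. Hence $\psi^\eps$ and all its derivatives are bounded near $x_0$ in terms of $q$ and $\sum_an_a$ alone.

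\step{The limit and its sources}
Along a sequence $\eps\to0$, the $\psi^\eps$ converge smoothly on compact subsets of $\R^7\setminus\Sigma$ to some $\psi\ge0$. By dominated convergence $\phi_0^\eps\to\phi_0$ as distributions. So $D\phi^\eps$ converges smoothly off $\Sigma$ to $h=D\phi_0+D\psi\ge0$. This proves (a).

We must check that no additional source forms on $\Sigma$. In a bounded region, the integrals over $z$ of $\psi^\eps$, $\tr D\phi^\eps$ and $\det D\phi^\eps$ are $O(\log(2+1/r))$, $O(1/r)$ and $O(1/r^2)$, by (\ref{split}), (\ref{trace}) and (\ref{mass}). So their integrals over the set $r<\delta$, which contains $\Sigma$, are $O(\delta)$ uniformly in $\eps$. It follows that $\psi^\eps$, $D\phi^\eps$ and $\det D\phi^\eps$ converge in $L^1_{\rm loc}(\R^7)$ to $\psi$, $h$ and $\det h$.

The limit of (\ref{cont}) is then (b), and $h=D(\phi_0+\psi)$ holds as distributions on $\R^7$. Applying $D$ to
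\[
\Delta_y(\phi_0+\psi)+H-1=-4\pi\sum_aQ_a\,\delta^3(y-y_a)\log|f_a|
\]
gives (\ref{source}). The bound (\ref{mass}) survives in the limit by Fatou's lemma.

\step{Behaviour at infinity}
Let $q\le1$. By (\ref{sup}) and Estimate II, $h$ and its derivatives are bounded by $C$ near $x_0$. The limit of $\tilde\phi$ satisfies
\[
\Delta\tilde\phi+\tfrac12\tr(\adj h\;D\tilde\phi)=0,
\]
where $\adj$ denotes the adjugate matrix. We read this as a linear uniformly elliptic equation. Schauder estimates and (\ref{sup}) show that all derivatives of $\tilde\phi$ are $O(q)$. So $\Delta\psi=-\det h$ is $O(q^2)$ with all its derivatives. By (\ref{split}) the integral of $\psi$ over the ball is also $O(q^2)$. Hence $\psi$ and its derivatives are $O(q^2)$ at $x_0$. Undoing the rescaling gives (\ref{far}), together with $|\nabla^k\psi|\le CQ^2/R^{4+k}$.

It remains to prove (c) when $y$ stays bounded and $z\to\infty$. By the Riesz decomposition, the non-negative superharmonic function $\psi$ is $G*\det h$ plus a non-negative constant. The constant vanishes because $\inf\psi=0$. The integral of $\psi$ over the unit ball about $x$ is therefore at most
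\[
C\int(1+|x-x'|)^{-5}\det h(x')\,d^7x' .
\]
For bounded $y$ the kernel is dominated by a multiple of $(1+|y'|)^{-5}$, which is integrable against $\det h$ by (\ref{mass}). So the integral tends to zero as $z\to\infty$. All derivatives of $\psi$ are uniformly bounded for $R\ge R_0/2$. By interpolation, (c) holds for $\psi$ and its derivatives.

\step{Uniqueness}
Let $\psi_1$ and $\psi_2$ satisfy (a)--(c), with metrics $g_1$ and $g_2$. On each slice with $r>0$ they are bounded, and (\ref{lin}) gives $\phi_0\le\Gamma\log(1+|z|)+{\rm const}$. So (\ref{mass}) holds for both. As above $\psi_1=G*\det(g_1-1)$, and (\ref{split}) applies to it.

Because the determinant is quadratic, $v=\psi_1-\psi_2$ satisfies
\[
\Delta_yv+\tr(\adj\bar g\;Dv)=0,\qquad\bar g=\tfrac12(g_1+g_2).
\]
Fix $c>0$. Choose a smooth convex function $\zeta$ which vanishes on $(-\infty,c]$ and satisfies $0<\zeta(v)\le v-c$ for $v>c$. Put
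\[
E(y)=\int_{\C^2}\zeta(v)\,d^4z .
\]
By (c), the integrand has compact support in $z$, locally uniformly for $r>0$, and $E=0$ for large $|y|$.

By convexity $\zeta(v)$ is a subsolution of the linear equation. Since $\bar g$ is K\"ahler, $\adj\bar g$ is divergence free, and the $z$ derivatives integrate to zero. Hence $\Delta_yE\ge0$ for $r>0$.

Choose $T$ in (\ref{split}) so that $\psi_>\le c$. As $\psi_2\ge0$, we get $\zeta(v)\le\psi_<$. So $E$ grows at most logarithmically at the points $y_a$. The maximum principle then gives $E\le\eta\sum_a1/r_a$ for every $\eta>0$. Thus $E=0$, that is, $v\le c$. Letting $c\to0$ and exchanging the two solutions gives $\psi_1=\psi_2$. This completes the proof of the Theorem.

\step{Flat branes at angles}
Finally take $f_a=\nu_a^Tz+{\rm const}$, with unit vectors $\nu_a\in\C^2$. Two such branes are related by an $SU(2)$ rotation through an angle $\theta_{ab}$, where $\sin\theta_{ab}=|\det(\nu_a,\nu_b)|$. Let $\varrho_a=(|f_a|^2+r_a^2)^{1/2}$ be the distance from the $a$-th brane. The integral (\ref{lin}) gives
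\begin{equation}\label{planes}
\phi_0=\sum_a\frac{Q_a}{r_a}\log(r_a+\varrho_a),\qquad g=1+\sum_a\frac{Q_a}{\varrho_a^3}\,\nu_a\nu_a^\dagger+D\psi .
\end{equation}
The smeared solutions of \cite{BMM} have the same form of $g$, with harmonic functions of $y$ in place of $Q_a/\varrho_a^3$ and without $D\psi$. By the Theorem, far along any one brane our solution approaches the usual solution for that brane and those parallel to it. There is no conflict with \cite{BFSW}, since $D\psi$ need not be diagonal when the branes are orthogonal.

For flat branes the integral in (\ref{mass}) can be computed exactly. Suppose that they are not all parallel, and fix $y$ with $r>0$. Then $\phi_0\to\infty$ as $z\to\infty$, while $\psi$ is bounded. Applying (\ref{comp}) in both directions shows that $\det(g-1)$ has the same integral as
\[
\det(g_0-1)=\sum_{a<b}\frac{Q_aQ_b\sin^2\theta_{ab}}{\varrho_a^3\varrho_b^3}.
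\]
In each non-zero term we use $f_a$ and $f_b$ as coordinates. The Jacobian cancels $\sin^2\theta_{ab}$, and $\int\varrho_a^{-3}d^2f_a=2\pi/r_a$. The full non-linear solution therefore obeys
\begin{equation}\label{sum}
\int_{\C^2}\det(g-1)\;d^4z=4\pi^2\sum_{a<b,\ \theta_{ab}\ne0}\frac{Q_aQ_b}{r_ar_b}.
\end{equation}
Each non-parallel pair contributes through its intersection number, however small the angle. In particular, $\psi$ vanishes only when all the branes are parallel.

\section{Conclusions}

We have shown that tilted four-branes and M5-branes have supergravity solutions without smearing. For any finite set of algebraic curves, transverse positions and positive charges, (\ref{metric}) and (\ref{IIA}) give an asymptotically flat BPS solution with exactly those sources. It is smooth away from the branes and unique in the class (a)--(c). For flat branes this gives the localized counterpart of the tilted four-branes of \cite{BC,BMM}, with four-brane charge only. It also establishes, for three overall transverse directions, the existence anticipated in \cite{MP,GKMT,Lunin}.

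Some questions remain open. We have no closed formula for $\psi$, and we have not determined the near-horizon geometry or whether the metric extends through $\Sigma$. The additional charges of \cite{BC} cannot be generated by the same dualities, because the required isometries are absent.

The proof also uses the number $d=3$ of overall transverse directions in two essential places. For general $d$ the coefficient $\frac16$ in the proof of (\ref{boch}) becomes $\frac2d-\frac12$, which is positive only for $d<4$. The right side of (\ref{mass}) becomes of order $r^{4-2d}$, which for $d\ge4$ is not locally integrable. This is the threshold at which perturbation theory fails in \cite{GKMT}. Our argument does not decide whether localized intersections of three-branes or two-branes exist.

\end{document}
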